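\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\title{On the dimension of harmonic currents of holomorphic foliations with non-discrete holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We study the harmonic current of a holomorphic foliation with hyperbolic singularities on an algebraic surface.
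We prove that its Furstenberg entropy equals the entropy of the leaves if its transverse dimension is less than one and its support contains a singular point.
No discreteness or separation of the holonomy is assumed.
For such foliations of degree $d$ of the projective plane, the dimension equals $(d-1)/(d+2)$ iff almost every leaf is simply connected.
\end{abstract}

\section{Introduction and statement of the result}

The subject of this paper is the transverse size of harmonic currents of holomorphic foliations.
For a generic foliation of the projective plane such a current is unique and describes the distribution of all the leaves, see \cite{FS} and \cite{DNS2}.
In \cite{B} its dimension was bounded by $(d-1)/(d+2)$, where $d$ is the degree, under the assumption that the current is conformal.
In \cite{DDK} this assumption was removed, and the dimension was expressed as the ratio of the Furstenberg entropy to the Lyapunov exponent.
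That entropy, however, is defined in terms of the unknown current itself.
It was identified in \cite{DDK} with the leaf entropy of \cite{K}, which depends only on the geometry of the leaves, provided the holonomy pseudogroup is discrete.
Discreteness fails on a nonempty open set of foliations of every degree $d\geq2$ (see \cite{LR}), and there the two entropies were not known to agree.

The corresponding question for iterated function systems is the exact overlaps problem.
Under exponential separation it was solved in \cite{H1} for similarities of the line, in \cite{R} for analytic maps of an interval and in \cite{FR} for holomorphic maps.
Recently the separation was removed for similarities, in \cite{O} and \cite{KK}, by an argument which rests on the commutativity of translations.
Non-discrete holonomy is not known to satisfy any separation condition and has no such additive structure.

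Our setting is that of \cite{DDK}.
Let $\F$ be a holomorphic foliation of a smooth projective surface $S$, with hyperbolic singularities and without foliated cycles (directed positive closed currents).
Every leaf carries its Poincar\'e metric, with area form $\mathrm{vol}$ and heat kernel $p_t$.
Let $T$ be the harmonic current, normalized so that $\mu=T\wedge\mathrm{vol}$ is a probability measure.
In a foliation chart, $T$ is an average of the plaques weighted by positive harmonic functions $\tau$.
The {\it Furstenberg entropy} and the {\it leaf entropy} are
\[
h_D=-\int\Delta\log\tau\,d\mu,\qquad
h_L=\lim_{t\to\infty}-\frac1t\int p_t(x,y)\log p_t(x,y)\,\mathrm{vol}(dy),
\]
the limit being the same for $\mu$-a.e. $x$.
Let $\lambda<0$ be the Lyapunov exponent of the holonomy along leafwise Brownian paths.
By \cite[Theorem 0.1]{DDK}, the measures induced by $T$ on transversals are exact dimensional, of dimension
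\[
\dim T=h_D/|\lambda|,
\]
and one has $0<h_D\leq h_L\leq1$.
We prove the following.

\begin{thm}\label{thm:main}
Suppose that the support of $T$ contains a singular point and that $\dim T<1$.
Then $h_D=h_L$, that is,
\begin{equation}\label{eqn:main}
\dim T=\frac{h_L}{|\lambda|}.
\end{equation}
\end{thm}

On the projective plane $|\lambda|=(d+2)/(d-1)$, so the second assumption always holds.
The first one can fail there only if $\F$ has an exceptional minimal set, whose existence is the well known problem of \cite{CLS}.
We do not treat that case, nor currents of dimension at least one on other surfaces.

Recall that an {\it identical cycle} is a loop which is not contractible in its leaf and has trivial holonomy.
Such loops play the role of exact overlaps.

\begin{cor}\label{cor:plane}
Let $S$ be the projective plane, let $\F$ have degree $d\geq2$, and suppose that the support of $T$ contains a singular point.
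Then
\begin{equation}\label{eqn:plane}
\dim T=h_L\,\frac{d-1}{d+2}.
\end{equation}
The dimension equals $(d-1)/(d+2)$ iff $\mu$-almost every leaf is simply connected.
In particular, it can be smaller only if $\F$ has an identical cycle.
\end{cor}

The absence of identical cycles for generic foliations is a conjecture of Anosov, which we do not address.
Formula \eqref{eqn:plane} does not depend on it.

\begin{example}\label{example}
For every $d\geq2$ there is a nonempty open set of foliations of degree $d$ of the projective plane which have non-discrete holonomy and all satisfy \eqref{eqn:plane}.
\end{example}

There are two more sections.
In the second one we represent a transverse measure of $T$ by an iterated function system with countably many holomorphic maps and constant probabilities.
We close it by deriving Corollary \ref{cor:plane} and Example \ref{example}.
In the third one we show that this system has no dimension drop, which proves the theorem.

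\section{Preliminaries}

We write $\D$ for the unit disc, $S^*$ for the set of regular points of $\F$ and $\M$ for the support of $T$.
Fix a Hermitian metric on $S$ of diameter at most one.
Let $r$ be the distance to the singular set and $\rho=1+\log(1/r)$.
The letters $c,C$ denote positive constants which may change from line to line.
Besides the results quoted above we use the following facts, all of which can be found in \cite{DDK}.

\begin{itemize}
\item[(F1)] Along the leaves, the ambient length element is comparable to $r\rho$ times the Poincar\'e one \cite[Proposition 3.3]{DNS1}. Moreover $\rho\in L^1(\mu)$ \cite{Ng}.
\item[(F2)] The leafwise Brownian motion $(\gamma_t)$ with initial distribution $\mu$ is stationary and ergodic. Almost surely the derivative of the holonomy along $\gamma|_{[0,t]}$ has norm $e^{\lambda t+o(t)}$. The norm is taken in a smooth metric on the normal bundle, which is comparable to $r$ times the ambient one.
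\item[(F3)] Every leaf contained in $\M$ is dense in $\M$.
\end{itemize}

As $\dim T>0$, the transverse measures have no atoms, and the intersection of $\M$ with a transversal has no isolated points.

The singular points being nondegenerate, $S^*$ has a countable atlas of foliation charts $(z_k,w_k):U_k\to2\D\times2\D$, $k\geq0$, with plaques $\{w_k=\mathrm{const}\}$ and with the following properties.
On $U_k$ the function $r$ is comparable to a constant $r_k$, and the chart is uniformly bi-Lipschitz for the ambient distance divided by $r_k$.
Each $U_k$ meets boundedly many others.
The sets $\{|z_k|,|w_k|<1/4\}$ cover $S^*$, and the one with $k=0$ meets $\M$.
We take a partition of unity $(\pi_k)$ such that $\pi_k$ is $C/r_k$-Lipschitz and $\{\pi_k>0\}=\{|z_k|,|w_k|<1/2\}$.

Let us cut the Brownian path into {\it steps}.
At a point $y$ we choose $k$ with probability $\pi_k(y)$.
Up to a change of time, $z_k(\gamma_t)$ is a planar Brownian motion.
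We stop when it has run for unit time or has reached the unit circle, and then repeat the procedure.
Given $z=z_k(y)$, the final value $z'$ of $z_k$ has a density $K(z,z')$ with respect to the sum of area on $\D$ and length on $\partial\D$.
For $|z|\leq1/2$ this density is bounded, Lipschitz in $z$, and positive when $|z'|<1$.
By (F1), a step lasts at most $C$ in Poincar\'e time, and with conditional probability at least $c$ it lasts at least $c\rho(y)^{-2}$.

Let $d_j$ be the modulus of the derivative of the holonomy along the path, from the transverse coordinate of the first step to that of the $j$-th step.

\begin{lem}\label{lem:sum}
For $\mu$-a.e. starting point, $\sum_jd_j<\infty$ almost surely.
\end{lem}

\begin{proof}
By (F1), $\log\rho$ is Lipschitz for the Poincar\'e metric.
Hence $\sup_{t\leq1}\rho(\gamma_t)$ is integrable, and $\rho(\gamma_t)=o(t)$ almost surely.
If the $j$-th step begins at time $\sigma_j$, then (F2) gives $d_j=O(e^{\lambda\sigma_j/2})$.
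The sum of $e^{\lambda\sigma_j/2}$ over the steps which last at least $c\rho^{-2}$ is at most
$C\int_0^\infty e^{\lambda t/2}\rho(\gamma_t)^2dt<\infty$.
By the conditional Borel--Cantelli lemma, the sum over all steps is finite too.
\end{proof}

The changes of transverse coordinates between consecutive steps are univalent on discs of a fixed radius, with uniform bounds on their derivatives.
The usual distortion estimate therefore gives, by induction on $n$, the following.

\begin{itemize}
\item[(D1)] If $\delta\sum_{j\leq n}d_j\leq c$, then the holonomy along the first $n$ steps is univalent on the transverse disc of radius $\delta$, and the image of this disc in the $j$-th chart has diameter at most $C\delta d_j$.
\end{itemize}

Fix constants $0<\epsilon_0\ll\epsilon_1\ll1$ depending only on the atlas.
A holonomy map $f$, univalent near a compact subset $Q$ of a transversal, will be called {\it thin} on $Q$ if the points $w\in Q$ are joined to their images $f(w)$ by leafwise paths $\gamma^w$ such that
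\[
\dist(\gamma^w_s,\gamma^{w'}_s)<\epsilon_0\,r(\gamma^w_s)\quad\textrm{for all }w,w'\in Q,\ s\in[0,1].
\]
Restrictions, compositions and inverses of thin maps are thin.
Every germ of holonomy is thin on a small disc.

Choose a point of $\{|z_0|,|w_0|<1/4\}$ and a path starting from it which satisfies Lemma \ref{lem:sum} and visits every open set meeting $\M$ at arbitrarily large times.
In the transversal $\{z_0=0\}$ take a small disc centered on the plaque of this point.
We identify it with $\D$ by an affine change $w$ of the coordinate $w_0$.
If the disc is small enough, (D1) gives:

\begin{itemize}
\item[(D2)] For every open subset $O$ of a transversal which meets $\M$ there is a thin map of $\overline\D$ into $O$.
\end{itemize}

We now run the steps on all leaves simultaneously.
The construction combines the splitting used in \cite{LS} with regeneration times of the kind used in \cite{SZ}.
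The comparison of Brownian motions on nearby leaves goes back to \cite{DK}.

The {\it outcome} of a step is the pair $(k,z')$, and its density is $\pi_k(y)K(z_k(y),z')$.
Fix a Lipschitz function $0\leq\varphi\leq1$ with $\{\varphi>0\}=\frac1{10}\D$, and a small $c>0$.
On $\{k=0,|z'|<1/4\}$ we subtract $c\pi_0(y)\varphi(w(y))$ from the density, leaving it positive, and give the subtracted mass to a new outcome $*$.
This outcome leads to the {\it base state} $w(y)$, an element of a separate copy of $\overline\D$.
From a base state $w$ the chain passes, in zero time, to the point $(z',w)$ with $z'$ uniform in $\frac14\D$.
Thus the sequence of ordinary states has the same distribution as before.
When distances are measured, the base state $w$ is the point $(0,w)$.

Let $f_y$ be the density of the outcome at a state $y$, where $*$ has reference mass one.
The {\it noise} is a sequence $\omega=(\omega_1,\omega_2,\ldots)$ of independent Poisson processes of unit intensity on $\{\textrm{outcomes}\}\times\R_+\times\R_+$.
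At the $j$-th step, the outcome at $y$ is given by the point $(o,a,s)$ of $\omega_j$ with $a<f_y(o)$ and the least $s$.
All states of a set $Y$ then get one and the same outcome, lying in a prescribed set $O$, with probability at least
\begin{equation}\label{eqn:couple}
\int_O\inf_{y\in Y}f_y\ \Big/\int\sup_{y\in Y}f_y .
\end{equation}
In particular, a small set $Y$ of ordinary states gets different outcomes with probability at most $C\diam Y/\min_Yr$.
Base states always get the same outcome.

Start the chain from all base states $w\in\overline\D$ with the same noise, and let $Y_j$ be the set of positions after $j$ steps.
We say that the noise is {\it good} if at every step all these trajectories have the same outcome and $\diam Y_j<\epsilon_1\min_{Y_j}r$.
A finite word $(\omega_1,\ldots,\omega_j)$ is an {\it excursion} if this holds up to step $j$ and the last outcome is $*$.
The {\it map} of an excursion sends the initial base state to the final one.
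An excursion followed by an excursion is an excursion, and an excursion followed by a good noise is a good noise.

\begin{lem}\label{lem:exc}
There is $\delta_0>0$ such that:
\begin{itemize}
\item[i)] the map of an excursion is a univalent holonomy map of $\overline\D$ into $\frac1{10}\D$, and it is thin on every disc of radius $\delta_0$ contained in $\frac12\D$,
\item[ii)] if $f:\overline\D\to\frac1{10}\D$ is thin, then with positive probability the noise begins with an excursion whose map is $f$,
\item[iii)] the noise is good with positive probability.
\end{itemize}
\end{lem}

\begin{proof}
Each $Y_j$ is a small piece of a transversal $\{z_k=\mathrm{const}\}$, and the passage from $Y_j$ to $Y_{j+1}$ is an injective holonomy inside one chart.
The positions depend holomorphically on $w$.
By the Cauchy estimates, those coming from a disc of radius $\delta_0$ in $\frac12\D$ are within $C\delta_0r$ of each other.
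Joining consecutive positions by segments in the plaques, we get i).

For ii), cut $[0,1]$ into intervals on each of which the path $\gamma^0$ stays in some $\{|z_k|,|w_k|<1/4\}$.
For each interval in turn, ask for an outcome $(k,z')$ with $z'$ very close to the value of $z_k$ at the end of that piece of $\gamma^0$.
Finally ask for $*$.
Since $\epsilon_0$ is small, the trajectory of $w$ remains on the plaques of $\gamma^w$, the required densities are bounded from below on $Y_j$, and $\diam Y_j\leq C\epsilon_0r<\epsilon_1r$.
So ii) follows from \eqref{eqn:couple}.

For iii), choose a base state $w\in\M\cap\frac1{10}\D$ from which $\sum d_j<\infty$ almost surely.
Run the chain from the disc of radius $\delta$ around $w$, and stop when a partial sum of $\sum d_j$ exceeds $\delta^{-1/2}$.
By (D1) and \eqref{eqn:couple}, the probability that different outcomes appear before that moment is at most $C\delta^{1/2}$.
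So for small $\delta$, with positive probability, all trajectories from this disc have the same outcomes forever and satisfy the bound on diameters.
By (D2) and ii) we may put in front an excursion which maps $\overline\D$ into this disc.
\end{proof}

Let $p$ be a probability measure on a countable set of univalent maps $\D\to\frac1{10}\D$, which we call {\it letters}.
For independent letters $g_1,g_2,\ldots$ with distribution $p$ we put
\[
G_n=g_1\circ\ldots\circ g_n,\qquad X_n=\lim_{m\to\infty}g_{n+1}\circ\ldots\circ g_m(0).
\]
The common distribution $\nu$ of the $X_n$ is the invariant measure of the system.
Let $\G$ be the semigroup generated by the letters of positive probability, let $H$ denote the Shannon entropy, and let
\[
h=\lim_{n\to\infty}\frac1nH(G_n)=\inf_n\frac1nH(G_n),\qquad
\chi=\lim_{n\to\infty}-\frac1n\E\log|G_n'(0)|.
\]

\begin{lem}\label{lem:ifs}
One can choose $p$ so that:
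\begin{itemize}
\item[i)] $\G$ consists of maps of excursions and contains every thin map $\overline\D\to\frac1{10}\D$,
\item[ii)] $H(p)$ and $\chi$ are finite,
\item[iii)] $\nu$ is supported in $\M$ and is exact dimensional, of dimension $\dim T$,
\item[iv)] $h_L/|\lambda|\leq h/\chi$.
\end{itemize}
\end{lem}

\begin{proof}
Start the chain from a $\mu$-typical point $x$.
The path spends a positive proportion of time in a compact subset of $S^*$, and steps have bounded duration.
Hence at least $ct$ steps made before a large time $t$ begin in a fixed compact subset of $\M\cap S^*$.
By (F3), the proof of Lemma \ref{lem:exc} ii) and compactness, from that set a base state is reached in a bounded number of steps with probability bounded from below.
So the $n$-th visit to a base state takes place at Poincar\'e time $O(n)$, almost surely.

Call a step $j$ a {\it regeneration} if it leads to a base state and $(\omega_{j+1},\omega_{j+2},\ldots)$ is good.
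Given the past, each visit to a base state is a regeneration with the same positive probability.
By L\'evy's zero-one law there are infinitely many regenerations.
If $j$ is one, then an earlier visit $i$ is one iff $(\omega_{i+1},\ldots,\omega_j)$ is an excursion.
Hence, given that $j$ is the $n$-th regeneration and given $\omega_1,\ldots,\omega_j$, the rest of the noise is distributed as the noise conditioned to be good.
The excursions between consecutive regenerations are therefore independent and identically distributed, and independent of the initial part.

Let $g_1,g_2,\ldots$ be their maps and $p$ their distribution.
There are only countably many holonomy maps of $\overline\D$, and i) follows from Lemma \ref{lem:exc}.

The expected number of regenerations among the first $n$ visits is proportional to $n$.
By the elementary renewal theorem, the number of visits between two regenerations has finite mean.
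So the regenerations take place at Poincar\'e times $t_n=O(n)$, at base states $x_n=g_n(x_{n-1})$.
By (F2),
\[
\log|(g_n\circ\ldots\circ g_1)'(x_0)|=\lambda t_n+o(t_n).
\]
The Koebe theorem and the law of large numbers show that $\log|g_1'(0)|$ is integrable, so $\chi<\infty$.
The subadditive ergodic theorem then gives
\begin{equation}\label{eqn:time}
t_n/n\to\chi/|\lambda|.
\end{equation}

Let $d_P$ be the leafwise Poincar\'e distance.
The successive exit times of the lifted path from balls of radius one have independent, identically distributed increments.
If $N(t)$ counts them, then $d_P(\gamma_s,\gamma_t)\leq|N(t)-N(s)|+2$.
Thus $\sum_{i\leq n}d_P(x_{i-1},x_i)=O(n)$.
Distinct letters take distinct values outside a countable set, which the leaf of $x$ avoids.
As the plaques over $\D$ are disjoint and balls of radius $R$ have area at most $Ce^R$, we get
$\sum_gc\,e^{-2d_P(x_i,g(x_i))}\leq1$.
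Consequently
\[
\prod_{i\leq n}\frac{c\,e^{-2d_P(x_{i-1},x_i)}}{p(g_i)}
\]
is a positive supermartingale, hence bounded almost surely.
This gives $-\sum_{i\leq n}\log p(g_i)=O(n)$, and so $H(p)<\infty$.

To prove iii), let the starting point have distribution $\mu$ and let $O\subset\D$ be open.
Every step made in the chart $U_0$ over $O$ has expected duration at least $c$.
By stationarity, the expected number of such steps before time $t$ is at most $C(t+1)\mu\{|z_0|<1,w\in O\}$.
The points $x_n$ equidistribute to $\nu$, so \eqref{eqn:time} and the Fatou lemma give $\nu(O)\leq C\mu\{|z_0|<1,w\in O\}$.
Hence $\nu$ is absolutely continuous with respect to the measure induced by $T$ on $\D$, and has the same local dimension.

It remains to prove iv).
Fix $\epsilon>0$ and put $n=\lfloor t|\lambda|/\chi\rfloor$.
Apply the subadditive ergodic theorem to minus the logarithm of the probability of $g_n\circ\ldots\circ g_1$.
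It shows that, with probability tending to one, this map belongs to a fixed set of at most $e^{n(h+\epsilon)}$ elements.
With probability at least $1-\epsilon$, $x_0$ belongs to a fixed finite set.
By \eqref{eqn:time}, $d_P(\gamma_t,x_n)=o(t)$.
So for large $t$, with probability at least $1-2\epsilon$, $\gamma_t$ lies in a fixed subset $A_t$ of the leaf of area at most $Ce^{n(h+\epsilon)+\epsilon t}$.
Compare $p_t(x,\cdot)$ with the subprobability density $1_{A_t}/(2\,\mathrm{vol}A_t)+ce^{-2d_P(x,\cdot)}$.
Since $\E\,d_P(x,\gamma_t)^2=O(t^2)$, the entropy of $p_t(x,\cdot)$ is at most $n(h+\epsilon)+C\sqrt\epsilon\,t+O(1)$.
We divide by $t$, let $t\to\infty$ and then $\epsilon\to0$.
\end{proof}

We can now explain how Corollary \ref{cor:plane} and Example \ref{example} follow from the theorem.
Formula \eqref{eqn:plane} is immediate.
If almost every leaf is a disc, then $h_L=1$.
Conversely, suppose that $h_D=\int|\nabla\log\tau|^2d\mu=1$.
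On the universal cover of a typical leaf, $\tau$ extends to a positive harmonic function.
So $|\nabla\log\tau|\leq1$, with equality only for multiples of a Poisson kernel.
The fundamental group of the leaf fixes the pole of this kernel, hence it is cyclic or trivial.
If it were infinite cyclic, the injectivity radius at $\gamma_t$ would be finite and tend to infinity, contrary to stationarity.
Finally, only countably many leaves have nontrivial holonomy, which gives the statement on identical cycles.

In \cite{LR} one finds, for every $d\geq2$, a nonempty open set of foliations with non-discrete holonomy and with all leaves dense.
Our standing assumptions hold on an open dense set of foliations.
On the intersection of the two sets $\M$ is the whole plane, so Corollary \ref{cor:plane} applies.

\section{The proof of Theorem \ref{thm:main}}

Suppose that $h_D<h_L$.
We take the system of Lemma \ref{lem:ifs} and put $\alpha=\dim T$, so that
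\begin{equation}\label{eqn:drop}
0<\alpha<1,\qquad\kappa:=h-\alpha\chi>0.
\end{equation}
From now on logarithms are to base $2$, which does not affect \eqref{eqn:drop}.

The plan is to erase a small proportion of the letters, in long blocks, and to try to recover the blocks from the remaining letters and from the position of $X_0$.
By \eqref{eqn:drop} this is impossible (Lemma \ref{lem:erase}).
So there are two sequences which differ in many blocks, agree outside the blocks and give almost the same point.
We follow the map which compares their initial compositions.
It is determined by the earlier letters and, by analytic continuation, also by the later ones.
As few letters were erased, its distribution must be almost invariant under conjugation by the letters.
On the other hand, \eqref{eqn:drop} makes the holonomy so rich (Lemma \ref{lem:dense}) that, by the maximum principle, such a distribution is concentrated at the identity.
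This will be the contradiction.

For a random point or a measure, $H_j$ denotes the entropy of the partition into dyadic squares of side $2^{-j}$.
Exact dimensionality gives $H_j(\nu)=\alpha j+o(j)$.
Let $\ell_k=\lfloor-\log|G_k'(0)|\rfloor$ and let $Z_k$ be the dyadic square of generation $\ell_k$ containing $G_k(0)$.
By the Koebe theorem, $\ell_{k+1}>\ell_k$ and $\dist(X_0,Z_k)=O(2^{-\ell_k})$.
Also $\E|\ell_{k+m}-\ell_k-\chi m|=o(m)$, uniformly in $k$.
We put
\[
\mathsf b(k,m)=H(Z_{k+m}\mid Z_k),\qquad
\mathsf c(k,m)=H(Z_{k+m}\mid Z_k,g_{k+1},\ldots,g_{k+m}).
\]
Suppose that two random dyadic squares, of generations $j$ and $j'$, lie within $O(2^{-j})$ and $O(2^{-j'})$ of the same point.
Then the entropy of the second given the first is at most
\begin{equation}\label{eqn:squares}
H(j'-j)+2\,\E(j'-j)^++O(1).
\end{equation}
It follows that
\begin{equation}\label{eqn:tele}
H(Z_k)=\alpha\chi k+o(k),\qquad \mathsf b(k,m)\leq H(Z_{k+m})-H(Z_k)+O(\log 2m).
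\end{equation}

We need the inverse theorem \cite[Theorem 2.8]{H2}, in the following weak form.
A component of a measure at level $j$ is its normalized restriction to a random dyadic square of generation $j$, chosen according to the measure and rescaled to unit size.

\medskip
{\it For all $R,\epsilon',l$ there is $\delta>0$ such that the following holds for all large $M$.
Let $\theta,\sigma$ be probability measures on $[-R,R]^2$ with $H_M(\theta*\sigma)<H_M(\sigma)+\delta M$.
Then there are subspaces $V_0,\ldots,V_M$ of $\R^2$ such that, for $j$ uniform in $\{0,\ldots,M\}$ and independent components $\theta',\sigma'$ at level $j$, with probability greater than $1-\epsilon'$ we have $H_l(\sigma')\geq(\dim V_j-\epsilon')l$ and $\theta'$ gives mass at least $1-\epsilon'$ to the $\epsilon'$-neighbourhood of a translate of $V_j$.}
\medskip

The next lemma is an entropy increase statement of the type proved in \cite{H1}, \cite{R} and \cite{FR}, and we follow their method of linearization.

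\begin{lem}\label{lem:inc}
For every $\epsilon>0$ there is $\delta\in(0,1)$ such that, uniformly in $k$,
\begin{equation}\label{eqn:inc}
\mathsf b(k,m)\geq\alpha\chi m+\delta\,(\mathsf c(k,m)-\epsilon m)-o(m).
\end{equation}
\end{lem}

\begin{proof}
Let $F_j$ be the first of the maps $G_k$ with $\ell_k\geq j$.
Then $X_0=F_j(X')$, where $X'$ has distribution $\nu$ and is independent of $F_j$.
The overshoots $-\log|F_j'(0)|-j$ are tight, uniformly in $j$, because $\ell_k$ takes each value at most once and $\log|g_1'(0)|$ is integrable.
Conditioning on $F_j$ we get
\[
H_{j+l}(\nu)-H_j(\nu)\geq\alpha l-o(l)\quad\textrm{uniformly in }j.
\]
The Ces\`aro limit in $j$ of the left-hand side is $\alpha l$.
Hence the upper density of those $j$ for which it exceeds $(1+\alpha)l/2$ tends to zero as $l\to\infty$.

Let $\sigma=f_*\nu$, where $f$ is univalent on $\D$, $f(0)=0$ and $|f'(0)|\leq2$.
Up to $O(1)$, $H_j(\sigma)$ equals $H_{(j-j_0)^+}(\nu)$ with $j_0=\lfloor-\log|f'(0)|\rfloor$.
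So, given $\epsilon'$, for large $l$ and then large $M$ we have $H_{j+l}(\sigma)-H_j(\sigma)\leq(2+\alpha)l/3$ for all but $\epsilon'M$ levels $j\leq M$.
This difference is the mean of $H_l(\sigma')$.
Since $\alpha<1$, in the conclusion of the inverse theorem we must have $V_j=0$ for all but $O(\epsilon')M$ levels.
Then most components of $\theta$ are concentrated in a ball of radius $\epsilon'$.
Summing their entropies over windows of $\lfloor\log(1/\epsilon')\rfloor$ generations, we get $H_M(\theta)<\epsilon M$ if $\epsilon'$ is small.
We always have $H_M(\theta*\sigma)\geq H_M(\sigma)-O(1)$ and $H_M(\theta)\leq 2M$.
So there is $\delta>0$ such that, for all large $M$, all such $\sigma$ and all $\theta$ on the unit square,
\begin{equation}\label{eqn:conv}
H_M(\theta*\sigma)\geq H_M(\sigma)+\delta\,(H_M(\theta)-\epsilon M)-O(1).
\end{equation}

Now condition on $Z_k$ and rescale this square to the unit one.
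Then $G_k$ becomes a random element $\Phi$ of the compact family $\mathcal C$ of univalent maps with $\Phi(0)\in[0,1]^2$ and $\frac12\leq|\Phi'(0)|\leq1$.
It is independent of the later letters.
We renumber these from one and write $X$ for the point they define.
Let $L=\lfloor\chi m\rfloor$.
By \eqref{eqn:squares}, $\mathsf b(k,m)$ and $\mathsf c(k,m)$ are, up to $o(m)$, the averages of $H_L(\Phi(X))$ and $H_L(\Phi(X)\mid X)$.

Fix a large $M$.
At the cost of $O_M(1)$ we may condition further, so that $\Phi'$ is known on $\frac12\D$ up to $2^{-M}$.
For $j\geq M$ we then have
\[
\Phi(X)=\Phi(F_j(0))+a\,(F_j(X')-F_j(0))+O(2^{-j-M}),
\]
where $a$ depends only on $F_j$ and $c\leq|a|\leq2$.
Condition on $F_j$ and on the square of generation $j$ containing $\Phi(F_j(0))$, and rescale by $2^j$.
The first two terms become independent, with distributions $\theta$ and $\sigma$ as in \eqref{eqn:conv}.
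Therefore
\begin{gather*}
H_{j+M}(\Phi(X))-H_j(\Phi(X))\geq\E H_M(\theta*\sigma)-O(1),\\
H_{j+M}(\Phi(X)\mid X)-H_j(\Phi(X)\mid X)\leq\E H_M(\theta)+O(1).
\end{gather*}
By tightness of the overshoots, $\E H_M(\sigma)\geq\alpha M-o(M)$.
We insert \eqref{eqn:conv} and sum over $j=M,2M,\ldots$ up to $L$.
As $M$ is arbitrarily large and $\delta$ does not depend on it, we obtain \eqref{eqn:inc} with $\chi\epsilon$ in place of $\epsilon$.
\end{proof}

Given integers $q,n,J$, divide $\{1,\ldots,N\}$, where $N=(q+1)nJ+qn$, into $J+1$ {\it spacers} of length $qn$ alternating with $J$ {\it blocks} of length $n$.
Let $\mathcal S$ be the family of all letters outside the blocks, including those with index greater than $N$.
Let $W_j$ be the composition of the letters in the $j$-th block.
For an integer $\Lambda\geq2$, let $(\tilde g_i)$ be a copy of $(g_i)$ which is conditionally independent of it given $(\mathcal S,Z_{\Lambda N})$.
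Objects built from this copy will carry a tilde.
The two sequences agree outside the blocks, and
\begin{equation}\label{eqn:close}
|X_0-\tilde X_0|\leq C2^{-\Lambda N}.
\end{equation}

\begin{lem}\label{lem:erase}
For every $q$ there is $n$ such that, for every $\Lambda$,
\[
\liminf_{J\to\infty}\frac1J\sum_{j\leq J}\PP(W_j\neq\tilde W_j)\geq\frac{\kappa}{3H(p)}.
\]
\end{lem}

\begin{proof}
Below, $\mathsf b$ and $\mathsf c$ are evaluated on the blocks and spacers, and $m$ is the length of the segment.
By \eqref{eqn:tele}, the sum of $\mathsf b-\alpha\chi m$ over all segments is at most $O(N\log(2n)/n)+o(N)$.
By \eqref{eqn:inc}, each term is at least $-o(m)$.
Using \eqref{eqn:inc} once more, we see that
\[
\limsup_{J\to\infty}\frac1N\sum\big(|\mathsf b-\alpha\chi m|+\mathsf c\big)\longrightarrow0\quad\textrm{as }n\to\infty.
\]
The same two formulas give $\mathsf c(N,(\Lambda-1)N)=o(N)$ for every fixed $\Lambda$.
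By the chain rule, if $n$ is large in terms of $q$, then for every $\Lambda$ and all large $J$,
\[
H(Z_{\Lambda N}\mid\mathcal S)\leq\sum_{\rm blocks}\mathsf b+\sum_{\rm spacers}\mathsf c+\mathsf c(N,(\Lambda-1)N)\leq(\alpha\chi+\kappa/2)\,nJ .
\]
The $W_j$ are independent of each other and of $\mathcal S$, and $H(W_j)\geq hn$.
Hence
\[
\sum_jH(W_j\mid\tilde W_j)\geq H(W_1,\ldots,W_J\mid\mathcal S,Z_{\Lambda N})\geq\kappa nJ/2 .
\]
Let $I_j$ be the sum of $-\log p(g_i)$ over the $j$-th block.
Then
\[
H(W_j\mid\tilde W_j)\leq1+\E\big(I_j1_{W_j\neq\tilde W_j}\big)\leq nH(p)\,\PP(W_j\neq\tilde W_j)+o(n),
\]
because $I_j/n\to H(p)$ in $L^1$.
The lemma follows.
\end{proof}

Next we turn to the holonomy, and here we use the singular point in $\M$.
The method of producing flows in the closure of a pseudogroup is that of \cite{Na} and \cite{LR}; see \cite{BLL} for a related approximation theorem.

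\begin{lem}\label{lem:dense}
Let $f_1,\ldots,f_k$ be univalent near $\overline\D$.
Then there are $s_1,\ldots,s_k\in\G$ and a complex affine map $a$ such that each $a\circ s_i$ is as close to $f_i$ on $\overline\D$ as we wish.
\end{lem}

\begin{proof}
Call a univalent map {\it approximable} if on every compact subset of its domain it is a uniform limit of thin maps.
This property is preserved by composition, inversion and locally uniform limits.
For an open subset $U$ of a transversal, let $\g(U)$ be the set of holomorphic vector fields on $U$ whose local flows are approximable.
It is closed under locally uniform limits and, by the Trotter formulas, it is a real Lie algebra.
Its flows preserve $\M$.
The algebras of germs at two points of one leaf correspond to each other under the holonomy.

Near a singular point of $\M$, the foliation is given on the closed unit bidisc by $x\partial_x+\beta y\partial_y$ with $\beta\notin\R$.
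Every local leaf other than the axes accumulates on both of them.
As $\M$ has no isolated plaques, both axes lie in $\M$.
Let $\Sigma_1=\{x=1\}$ and $\Sigma_2=\{y=1\}$.
The holonomy of $\Sigma_1$ contains a linear contraction $y\mapsto\zeta y$, which is thin on a small disc around the origin.
The same holds for $\Sigma_2$.

{\it Claim 1. At the origin of each $\Sigma_i$ the algebra contains a nonzero constant field.}

By \eqref{eqn:drop} and \eqref{eqn:tele}, $H(G_k\mid Z_k)\to\infty$.
As the family $\mathcal C$ is compact, there are distinct $G,\tilde G\in\G$ with $G^{-1}\circ\tilde G$ arbitrarily close to the identity on $\frac12\D$.
By Lemma \ref{lem:exc} i), these maps are thin on a fixed disc meeting $\M$.
By (F3) we can carry them to a disc around the origin of $\Sigma_1$, which we rescale to $\D$.
We get thin maps $u_m\neq\id$ with $|u_m-\id|\leq\eta_m\to0$.

We may arrange that $u_m(0)\neq0$.
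Indeed, take $y_0\in\D\setminus\{0\}$ on the leaf of the origin, and the least $j\geq0$ such that $u_m$ does not fix $\zeta^jy_0$.
Dividing $u_m-\id$ by a Blaschke product, we get
\[
|\zeta^{-j}u_m(\zeta^jy)-y|\leq\eta_m|\zeta|^{-j}\prod_{i<j}C|\zeta|^i\leq C'\eta_m\quad\textrm{on }\D.
\]
These conjugates do not fix $y_0$, and a fixed holonomy carries $y_0$ to the origin.

Now choose $j\geq0$ so that $b_m=\zeta^{-j}u_m(0)$ has modulus comparable to $\sqrt{\eta_m}$.
On a smaller disc, $\zeta^{-j}u_m(\zeta^jy)=y+b_m+O(\eta_m)$.
Along a subsequence, the iterates of order $\lfloor t/|b_m|\rfloor$ converge to a flow of translations.
The argument for $\Sigma_2$ is the same.

{\it Claim 2. For some disc $U\subset\Sigma_1$ around the origin, $\g(U)$ contains all polynomial fields.}

Let $c_1\partial_y$ be the field on $\Sigma_1$ given by Claim 1.
The points $c_1t$ with small $t>0$ lie in $\M$.
Near such a point there are holonomy maps $x=\mathrm{const}\cdot y^{-1/\beta}$ with values arbitrarily close to the origin of $\Sigma_2$.
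Pulling back the constant field on $\Sigma_2$, we find in the algebra a field $c_2y^{1+1/\beta}\partial_y$.
As $\beta$ is not real, the two fields generate an infinite dimensional Lie algebra, and their values are linearly independent over $\R$ at some point $c_1t$.
By (F3), the leaf of the origin passes arbitrarily close to that point.
So the algebra of germs at the origin of $\Sigma_1$ is infinite dimensional, and its values at the origin span $\C$ over $\R$.

Pull back a field of this algebra by $y\mapsto\zeta^jy$, multiply it by a suitable positive number and let $j\to\infty$ with $(\zeta/|\zeta|)^j\to1$.
We see that its lowest homogeneous term belongs to $\g(U)$, where $U$ is a fixed small disc.
By subtraction, so do all its homogeneous terms.
Thus $\g(U)$ contains $\C\partial_y$ and a nonzero field $c_3y^j\partial_y$ with $j\geq3$.
Brackets with constant fields give $\C y^i\partial_y$ for $i<j$.
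Brackets with linear fields give $\C y^j\partial_y$, and brackets with $y^2\partial_y$ give the higher degrees.

By Claim 2 and the Runge theorem, $\g(V)$ contains all holomorphic fields whenever $V\subset U$ is simply connected.
Any two maps into $U$ which are univalent near $\overline\D$ can be joined by a piecewise smooth family of such maps: shrink both until they are nearly affine.
Replacing the generating field of this family by one which is piecewise constant in time, we see that the transition between the two maps is approximable.

By (D2) and (F3) there are a thin map $e_1:\overline\D\to U$ and a thin map $e_2$ from a neighbourhood of the origin of $\Sigma_1$ into $\frac1{10}\D$.
For small $t>0$ let $\psi_i$ be a thin map very close to $tf_i\circ e_1^{-1}$ on $e_1(\overline\D)$.
By Lemma \ref{lem:ifs} i), $s_i=e_2\circ\psi_i\circ e_1\in\G$.
It remains to take $a(w)=(w-e_2(0))/(te_2'(0))$.
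\end{proof}

For $r_0\in(\frac12,1)$ and $0<\eta_0<1-r_0$, let $\K$ be the set of holomorphic maps $u$ on $r_0\D$ with $|u-\id|\leq\eta_0$.
It is a compact metric space for the uniform distance on $\frac12\D$.
For $s\in\G$ and $u,v\in\K$ we write $v=u^s$ if $s\circ v=u\circ s$.
Given $u$ and $s$, there is at most one such $v$.

\begin{lem}\label{lem:six}
One can choose $r_0,\eta_0$, elements $s_1,\ldots,s_6\in\G$ and a Borel set $E\subset\K\setminus\{\id\}$ with the following property.
If $u\in\K\setminus\{\id\}$ and all $u^{s_i}$ exist, then $u^{s_i}\in E$ for at least two $i\in\{1,2,3\}$ and for at most one $i\in\{4,5,6\}$.
\end{lem}

\begin{proof}
Take three circles of radius $3$, centered at the cube roots of $1/8$.
From each remove a short arc around the point farthest from the origin.
Any two of the remaining arcs $\Gamma_1,\Gamma_2,\Gamma_3$ cross transversally twice and enclose a lens containing $\overline\D$.
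Choose smooth embeddings $f_i:[0,3]\to\C$, $i\leq3$, which map $[2,3]$ onto $\Gamma_i$ and $[0,1]$ onto a very long arc in $\D$, so that $\min_{[0,1]}|f_i'|>4\max_{[2,3]}|f_i'|$.
Replace them by $C^1$-close polynomials and put $f_{i+3}(t)=f_i(3-t)$.
All six maps are univalent near a narrow closed ellipse whose interior contains $[0,3]$.

Let $\psi$ be a Riemann map of $\D$ onto the interior of this ellipse, and let $A=\psi^{-1}[0,1]$, $B=\psi^{-1}[2,3]$.
We apply Lemma \ref{lem:dense} to the maps $f_i\circ\psi$.
For distinct $i,j\leq3$, the set $s_i(B)\cup s_j(B)$ separates $P=s_1(A)\cup s_2(A)\cup s_3(A)$ from infinity, and
\begin{equation}\label{eqn:speed}
\min_A|s_i'/\psi'|>4\max_B|s_i'/\psi'|.
\end{equation}
The same holds for $s_4,s_5,s_6$ with $A$ and $B$ interchanged.
Take $r_0$ with $A\cup B\subset r_0\D$ and put
\[
E=\Big\{v\in\K:\ \max_A|\psi'|\,|v-\id|<\max_B|\psi'|\,|v-\id|\Big\}.
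\]
Take $\eta_0$ so small that for $v=u^{s_i}$ we have on $A\cup B$
\begin{equation}\label{eqn:lin}
\tfrac12|s_i'|\,|v-\id|\leq|(u-\id)\circ s_i|\leq2|s_i'|\,|v-\id|.
\end{equation}
By the maximum principle, $\max_{s_i(B)}|u-\id|\geq\max_P|u-\id|>0$ for at least two $i\leq3$.
For these $i$, \eqref{eqn:speed} and \eqref{eqn:lin} give $u^{s_i}\in E$.
In the same way the opposite inequality holds for at least two $i\geq4$.
\end{proof}

We keep these choices.
For univalent maps $G,\tilde G$ on $\D$, let $[G,\tilde G]$ be the map $u\in\K$ with $G\circ u=\tilde G$ on $r_0\D$, if there is one.
Otherwise let $[G,\tilde G]=\dagger$, an isolated point added to $\K$.

\begin{lem}\label{lem:far}
For every $\epsilon>0$ there is $R$ with the following property.
If $[G,\tilde G]=\dagger$ and $s$ is a composition of $R$ independent letters, then
\begin{equation}\label{eqn:far}
\dist\big(G(s(\D)),\tilde G(s(\D))\big)\leq|G'(0)|/R
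\end{equation}
with probability less than $\epsilon$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples with $R\to\infty$.
Composing with an affine map, we may assume that $G(0)=0$ and $\max(|G'(0)|,|\tilde G'(0)|)=1$.
By \eqref{eqn:far} the values $\tilde G(0)$ are bounded.
So along a subsequence the pairs converge to a pair of holomorphic maps, at least one of which is univalent.
The diameter of $s(\D)$ tends to zero, hence the two limits agree on a set of $\nu$-measure at least $\epsilon$.
As $\nu$ has no atoms, they are equal.
But then $[G,\tilde G]\neq\dagger$ for large $R$.
\end{proof}

We are ready to finish the proof.
Fix a large $q$ and take $n$ from Lemma \ref{lem:erase}.
Put $u_i=[G_i,\tilde G_i]$ for $0\leq i\leq N$.
Call a word of $N$ letters {\it moderate} if
\[
\sum_{i\leq N}\big(1-\log p(g_i)-\log|g_i'(0)|\big)\leq K_0N,
\]
where $K_0$ is a constant larger than the mean of the summand.
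There are at most $2^{K_0N}$ moderate words.
On a fixed compact subset of $\D$, a composition of consecutive letters of such a word contracts distances by a factor no smaller than $c2^{-K_0N}$.
With probability tending to one as $J\to\infty$, both our sequences begin with moderate words.

{\it Claim. For every $\delta>0$ and all large $\Lambda$ there are $v_i\in\K$, depending only on $(X_i,\tilde X_i)$, with the following property. With probability tending to one as $J\to\infty$, every $u_i\neq\dagger$ is within $\delta$ of $v_i$.}

Let $\mathcal U\subset\K$ be the set of all values $u_i\neq\dagger$ arising from pairs of moderate words.
It has $2^{O(N)}$ elements.
Let $v_i$ be the first $u\in\mathcal U$, in some fixed order, with
\[
|u(\tilde X_i)-X_i|\leq2^{-\Lambda N/2},
\]
and let $v_i=\id$ if there is none.
If both words are moderate and $u_i\neq\dagger$, then $u_i$ satisfies this inequality, by \eqref{eqn:close}.

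Suppose that $u,v\in\K$ are at distance at least $\delta$.
By compactness there is $k=k(\delta)$ such that, for every $\eta>0$, the subset of $\frac1{10}\overline\D$ where $|u-v|\leq\eta$ is covered by $k$ discs of radius $k\eta^{1/k}$.
Now $\tilde X_i$ is the image of $X_N$ under a final segment of a moderate word.
So if some $u_i\neq\dagger$ is farther than $\delta$ from $v_i$, then $X_N$ lies in a deterministic union of $2^{O(N)}$ discs of radius $2^{O(N)-\Lambda N/(2k)}$.
The implied constants do not depend on $\Lambda$.
Since $\nu$ has local dimension $\alpha>0$ almost everywhere, for large $\Lambda$ the measure of this union tends to zero.
The claim is proved.

Let $\Xi$ be the family of the block letters of both sequences, so that $H(\Xi)\leq2nJH(p)$.
For $i$ in a spacer, let $\mathcal S_{<i}$ and $\mathcal S_{>i}$ be the parts of $\mathcal S$ before and after $i$.
The letters of $\mathcal S$ are independent.
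So the chain rule for mutual information, used once in each direction, gives
\begin{equation}\label{eqn:info}
\sum_iI(g_i;\Xi,\mathcal S_{<i})\leq2nJH(p),\qquad
\sum_iI(g_i;\Xi,\mathcal S_{>i})\leq2nJH(p).
\end{equation}
Each sum has more than $qnJ$ terms.
Note that $G_{i-1}$ and $\tilde G_{i-1}$ are functions of $(\Xi,\mathcal S_{<i})$, while $v_i$ is a function of $(\Xi,\mathcal S_{>i})$.

Choose $j$ uniformly in $\{1,\ldots,J\}$, and choose indices $a$ and $b$ uniformly in the spacers before and after the $j$-th block.
We write $\approx$ for an equality up to an error which tends to zero as $q\to\infty$, whatever $n$ is.
By \eqref{eqn:info} and the Pinsker inequality, the distributions of $(g_a,u_{a-1})$ and of $(g_a,v_a)$ are within $O(q^{-1/2})$, in total variation, of the products of their marginals.
In the same way, for fixed $R$, the $R$ letters following $a$ lie in the same spacer and are independent of $(G_a,\tilde G_a)$, up to an error $O_R(q^{-1/2})$.
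For large $\Lambda$ their composition satisfies \eqref{eqn:far} with probability tending to one, by \eqref{eqn:close}.
Lemma \ref{lem:far} now shows that $\limsup_J\PP(u_a=\dagger)\approx0$.

With $q$ and $n$ fixed, let $\delta\to0$, choosing $\Lambda$ and then $J$ so large that the exceptional probabilities tend to zero.
Consider the $j$-th block together with its two spacers, and record the letters of both sequences, the $u_i$ and $v_i$ there (endpoints included), and the relative positions of $a$ and $b$.
Along a subsequence, the distribution of these data converges weakly.
From now on we work with the limit, keeping the notation.
The bounds in total variation persist, and $\PP(u_a=\dagger)\approx0$.
Moreover $v_a=u_a$ whenever $u_a\neq\dagger$, and $u_a=u_{a-1}^{g_a}$ whenever neither $u_a$ nor $u_{a-1}$ is $\dagger$.

Let $\mathsf m$ be the distribution of $u_a$.
That of $u_{a-1}$ differs from it by at most $1/(qn)$.
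For a fixed letter $g$ with $p(g)>0$, and uniformly over Borel sets $Y\subset\K$, we have
\begin{align*}
p(g)\,\mathsf m(Y)&\approx\PP(g_a=g,\ v_a\in Y)\\
&\approx\PP(g_a=g,\ u_{a-1}^g\in Y)\approx p(g)\,\mathsf m\{u:u^g\in Y\}.
\end{align*}
By iteration, $\mathsf m\{u:u^s\in Y\}\approx\mathsf m(Y)$ for every fixed $s\in\G$.
In particular, all six $u^{s_i}$ exist with probability $\approx1$.
Summing over each of the two triples of Lemma \ref{lem:six}, we get, as $q\to\infty$,
\[
2\,\mathsf m(\K\setminus\{\id\})-o(1)\leq3\,\mathsf m(E)\leq\mathsf m(\K\setminus\{\id\})+o(1).
\]
Hence $\PP(u_a=\id)\approx1$.
The same argument gives $\PP(u_b=\id)\approx1$.

If $u_a=u_b=\id$, then $g_{a+1}\circ\ldots\circ g_b=\tilde g_{a+1}\circ\ldots\circ\tilde g_b$.
The letters outside the block are common to both sides and univalent, so $W_j=\tilde W_j$.
Thus $\PP(W_j\neq\tilde W_j)\approx0$, which for large $q$ contradicts Lemma \ref{lem:erase}.
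Therefore \eqref{eqn:drop} is impossible, and $h_D=h_L$.\qed

\end{document}
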